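# Toyoda's six-point theorem via a doubled point in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toyoda found inequalities that hold for any six points of a CAT(0) space but do not follow from any property of five-point subsets. We give a short proof of the full theorem. Each inequality is a weighted sum of six direct applications of the CAT(0) condition. The example showing independence consists of four points of the plane and two copies of the origin. We embed its five-point subsets explicitly, so the characterization of five-point subsets of CAT(0) spaces is no longer needed.

## 1. Introduction

Write $[pq]=d(p,q)^2$ and $\bar r=1-r$. A complete geodesic metric space is *CAT(0)* if

$$
[p\,\gamma_r]+r\bar r\,[\gamma_0\gamma_1]\le \bar r\,[p\,\gamma_0]+r\,[p\,\gamma_1] \tag{C}
$$

for every point $p$, every constant-speed geodesic $(\gamma_r)_{0\le r\le 1}$ and every $r\in[0,1]$. In Euclidean space, (C) is an identity.

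Given six points $x_0,x_1,y_0,y_1,z_0,z_1$ and parameters $a,b,c,s,t$, put

$$
Z(p)=\bar c\,[pz_0]+c\,[pz_1].
$$

In this notation, Toyoda's inequality is

$$
\begin{aligned}
&sta(\bar t\bar a+\bar s tb)\,[x_0x_1]+st\bar t\,b\bar b\,[y_0y_1]+ab\,c\bar c\,[z_0z_1]\\
&\qquad\le ab\big(\bar s t\,Z(x_0)+st\,Z(x_1)+\bar t\,Z(y_1)\big)\\
&\qquad\quad+st\bar t\,\bar b\big(\bar a\,[x_0y_0]+a\,[x_1y_0]\big)+t\bar t\,(s-a)b\,[x_0y_1].
\end{aligned}\tag{$*$}
$$

**Theorem** (Toyoda [T3, Theorem 1.3]).

**(A)** *For all $a,b,c,s,t\in[0,1]$ with $a\le s$, inequality $(*)$ holds for any six points of any CAT(0) space.*

**(B)** *For all $a,b,c,s,t\in(0,1)$ with $a<s$, there is a six-point metric space $L=\{x_0,x_1,y_0,y_1,z_0,z_1\}$ that violates $(*)$, although each of its five-point subsets embeds isometrically in a CAT(0) space.*

### The known proof

The only earlier proof I know is the one in [T3]. It obtains (A) from the variance inequality for barycenters. For (B), it takes an octahedron in $\mathbb R^3$ that gives equality in $(*)$ and lengthens the diagonal $z_0z_1$. It then invokes two results.

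1. Lebedeva's theorem [AKP, §7.2]: the perturbed octahedron satisfies the CAT(0) four-point condition.
2. Toyoda's five-point theorem [T1]: every five-point space satisfying that condition embeds isometrically in a CAT(0) space.

Most of the difficulty lies in the second result, which is the main theorem of a paper of about fifty pages. The shorter proof by Lebedeva and Petrunin [LP] uses a classification of five-point arrays and the curvature of convex spacelike hypersurfaces in Minkowski space $\mathbb R^{3,1}$.

### What is new

The main simplification is in (B), where we use neither result. We keep the idea, due to Lebedeva and Toyoda, of increasing $d(z_0,z_1)$ in an equality configuration. However, we start from a *planar* configuration with $z_0=z_1$, which Lebedeva's hypotheses exclude, and we make $x_1$ and $y_1$ perpendicular as seen from that point. Each five-point subset can then be embedded in a few lines. The example does not depend on $c$.

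Our proof of (A) streamlines Toyoda's. Steps (4)–(6) below are his. Steps (1)–(3) replace his barycenter argument; the first two are the usual proof of the weighted quadruple inequality of Gromov [G] and Sturm [S].

Beyond the definition (C), we use only that the plane and the following two textbook spaces are CAT(0).

- **The three-page book.** This consists of three half-planes glued along their boundary line. It is the product of a tree with $\mathbb R$ [BH, II.1.15]. Any two pages form an isometric copy of the plane.
- **The product $K_\Theta\times\mathbb R$ for $\Theta\ge2\pi$.** Here $K_\Theta$ is the Euclidean cone over a circle of length $\Theta$ [BH, II.3.14 and II.1.15]. If two points of $K_\Theta$ have radii $r,r'$ and their directions are at distance $\theta\le\pi$ in the circle, their squared distance is by definition $r^2+r'^2-2rr'\cos\theta$.

Sections 2 and 3 contain the whole proof. The appendix, which is not needed for the theorem, shows that the new example also yields Corollary 1.5 of [T3].

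## 2. Proof of (A)

Let $(x_r)$ be the geodesic from $x_0$ to $x_1$. Let $w$ be the point with parameter $t$ on the geodesic from $y_1$ to $x_s$. Then the following inequalities hold.

$$
\begin{array}{c|rcl|c}
 & & & & \text{weight}\\ \hline
(1)& c\bar c\,[z_0z_1]&\le& Z(w) & ab\\[2pt]
(2)& Z(w)+t\bar t\,[x_sy_1]&\le& \bar t\,Z(y_1)+t\,Z(x_s) & ab\\[2pt]
(3)& Z(x_s)+s\bar s\,[x_0x_1]&\le& \bar s\,Z(x_0)+s\,Z(x_1) & abt\\[2pt]
(4)& s\,[x_ay_1]+sa(s-a)\,[x_0x_1]&\le& (s-a)\,[x_0y_1]+a\,[x_sy_1] & t\bar t\,b\\[2pt]
(5)& b\bar b\,[y_0y_1]&\le& \bar b\,[x_ay_0]+b\,[x_ay_1] & st\bar t\\[2pt]
(6)& [x_ay_0]+a\bar a\,[x_0x_1]&\le& \bar a\,[x_0y_0]+a\,[x_1y_0] & st\bar t\,\bar b
\end{array}
$$

Indeed, (6) is an instance of (C), and (1) and (5) are instances of (C) with the first term dropped. Lines (2) and (3) are (C) averaged over $p=z_0,z_1$ with weights $\bar c,c$. Line (4) is $s$ times (C) for the geodesic from $x_0$ to $x_s$, with $r=a/s$; if $s=0$, it reads $0\le0$.

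Add the six lines with the nonnegative weights shown. All terms containing an auxiliary point $w$, $x_s$ or $x_a$ cancel. Since $s-a=\bar a-\bar s$, the coefficient of $[x_0x_1]$ is

$$
sta\big(b\bar s+\bar t b(s-a)+\bar t\,\bar b\,\bar a\big)=sta(\bar t\bar a+\bar s tb).
$$

Every other term occurs just once, and the sum is $(*)$. $\qquad\blacksquare$

## 3. Proof of (B)

### The example

In $\mathbb R^2$, put $x_1=(1,0)$ and $y_1=(0,1)$. Define $x_0$ and $y_0$ by

$$
\bar t\,y_1+t(\bar s x_0+sx_1)=0,\qquad \bar b y_0+by_1=\bar a x_0+ax_1. \tag{7}
$$

Explicitly,

$$
x_0=-\frac1{\bar s}\Big(s,\ \frac{\bar t}{t}\Big),\qquad
y_0=-\frac1{\bar b\,\bar s}\Big(s-a,\ \frac{\bar a\,\bar t}{t}+b\bar s\Big).
$$

Since $a<s$, **both $x_0$ and $y_0$ lie in the open third quadrant**. They are distinct, for otherwise (7) would make $(a,-b)$ a multiple of $x_0$.

Let $Q=\{x_0,x_1,y_0,y_1\}$, and let $L$ consist of $Q$ and two copies $z_0,z_1$ of the origin. For $\varepsilon>0$ and $p,q\in Q$, set

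$$
d(p,q)=|p-q|,\qquad d(p,z_0)=d(p,z_1)=|p|,\qquad d(z_0,z_1)=2\varepsilon .
$$

### The inequality fails

First consider the planar configuration with $z_0=z_1=0$. By (7), we have $w=0$ and $x_a=\bar by_0+by_1$. These equations say that the terms dropped in (1) and (5) vanish. Since (C) is an identity in the plane, all six lines are equalities, and so is $(*)$.

Passing to $L$ adds $4abc\bar c\,\varepsilon^2>0$ to the left side of $(*)$ and leaves the right side unchanged. Hence $L$ violates $(*)$.

### The five-point subsets embed

Let $\varepsilon$ be sufficiently small.

**Omit $z_0$ or $z_1$.** The remaining five points lie in the plane.

**Omit $x_1$ or $y_1$.** A line strictly separates the origin from the three remaining points of $Q$. Indeed, for small $\delta>0$, the function $(\xi,\eta)\mapsto\delta\xi-\eta$ is positive at $x_0,y_0,x_1$, and $(\xi,\eta)\mapsto\delta\eta-\xi$ is positive at $x_0,y_0,y_1$. So the three points lie in a closed half-plane $H$ at distance exactly $\varepsilon$ from the origin.

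Glue two copies of the plane along $H$. The result is a three-page book. Its two copies of the origin are at distance $2\varepsilon$ from each other and at distance $|p|$ from each $p\in H$. This is the required embedding.

**Omit $x_0$ or $y_0$.** Call the remaining points of $Q$ $p_1,p_2,p_3$. They are $(1,0)$, $(0,1)$ and a point of the open third quadrant. Thus the three angles $\alpha_{ij}$ between these vectors lie in $[\pi/2,\pi)$ and sum to $2\pi$. Define $r_i>0$ and $\theta_{ij}\in(0,\pi)$ by

$$
r_i^2=|p_i|^2-\varepsilon^2,\qquad
\cos\theta_{ij}=\frac{\langle p_i,p_j\rangle-\varepsilon^2}{r_ir_j}\qquad(i\ne j).
$$

This is possible because the fraction tends to $\cos\alpha_{ij}\in(-1,0]$ as $\varepsilon\to0$. Since $\langle p_i,p_j\rangle\le0$ and $r_ir_j<|p_i||p_j|$, the fraction is less than $\cos\alpha_{ij}$. Hence $\theta_{ij}>\alpha_{ij}$, and

$$
\Theta:=\theta_{12}+\theta_{23}+\theta_{31}>2\pi .
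$$

In the cone $K_\Theta$ with apex $o$, take points $q_1,q_2,q_3$ of radii $r_1,r_2,r_3$ whose directions cut the circle into arcs of lengths $\theta_{12},\theta_{23},\theta_{31}$. Each arc is shorter than $\pi<\Theta/2$, so

$$
[q_iq_j]=r_i^2+r_j^2-2r_ir_j\cos\theta_{ij}=|p_i-p_j|^2 .
$$

Since also $r_i^2+\varepsilon^2=|p_i|^2$, the map

$$
p_i\mapsto(q_i,0),\qquad z_0\mapsto(o,-\varepsilon),\qquad z_1\mapsto(o,\varepsilon)
$$

into $K_\Theta\times\mathbb R$ preserves all distances.

Finally, any three points of $L$ lie in a five-point subset, so these embeddings also prove the triangle inequality for $d$. Thus $L$ is a six-point metric space with both required properties. $\qquad\blacksquare$

## Appendix. The Andoni–Naor–Neiman inequalities

Let $(p_i)$ and $(q_i)$ now be probability vectors of length $n$. Let $A,B$ be nonnegative $n\times n$ matrices with $\sum_kA_{ik}+\sum_kB_{kj}=p_i+q_j$ for all $i,j$. Andoni, Naor and Neiman [ANN, Lemma 27] proved that any points $u_1,\dots,u_n$ of a CAT(0) space satisfy

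$$
\sum_{i,j:\,A_{ij}+B_{ij}>0}\frac{A_{ij}B_{ij}}{A_{ij}+B_{ij}}\,[u_iu_j]\le\sum_{i,j}p_iq_j\,[u_iu_j]. \tag{8}
$$

Toyoda [T2] showed that Lebedeva's spaces satisfy all these inequalities, and deduced that they do not imply $(*)$ [T3, Corollary 1.5]. Our example gives the same conclusion.

**Proposition.** *For sufficiently small $\varepsilon$, the space $L$ satisfies every inequality of the form (8).*

*Proof.* The origin lies on no segment joining points of $Q$. So we may assume that $|u-v|\le|u|+|v|-2\varepsilon$ for all $u,v\in Q$. In particular, $|v|\ge\varepsilon$ on $Q$.

Let $U=u_I$, where the random index $I$ has distribution $(p_i)$. It suffices to find $\rho:L\to[0,\infty)$ such that, for all $u,v\in L$,

$$
\text{(i)}\quad d(u,v)\le\rho(u)+\rho(v),\qquad\qquad
\text{(ii)}\quad \rho(v)^2+\mathbb E\rho(U)^2\le\mathbb E\,d(U,v)^2 .
$$

This reduction is the argument of [ANN], with $\rho$ in place of the distance to a barycenter. By (i) and Cauchy–Schwarz, the left side of (8) is at most

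$$
\sum_{i,j}\big(A_{ij}\rho(u_i)^2+B_{ij}\rho(u_j)^2\big)=\sum_i(p_i+q_i)\rho(u_i)^2 .
$$

Averaging (ii) over $v=u_j$ with weights $q_j$ then gives (8).

For any 1-Lipschitz map $f$ from $L$ to a Euclidean space, the function $\rho_f(v)=|f(v)-\mathbb Ef(U)|$ satisfies (ii), by the variance identity. Let $g:L\to\mathbb R^2$ fix $Q$ and send $z_0,z_1$ to $0$. Put $m=|\mathbb Eg(U)|$ and $\mu_j=\mathbb E\,d(U,z_j)$.

*Case 1: $m\ge\varepsilon$.* Take $\rho=\rho_g$. Then (i) holds because $g$ preserves every distance except $d(z_0,z_1)$, and $\rho(z_0)+\rho(z_1)=2m\ge2\varepsilon$.

*Case 2: $\mu_j\le\varepsilon$ for some $j$.* Take $\rho=\rho_f$ with $f=d(\cdot,z_j)$. Then $\rho(z_j)=\mu_j$, $\rho(z_{1-j})=2\varepsilon-\mu_j\ge\mu_j$, and $\rho(v)=|v|-\mu_j$ on $Q$. So (i) holds.

*Case 3: $m<\varepsilon<\min(\mu_0,\mu_1)$.* Take $\rho(z_0)=\rho(z_1)=\varepsilon$ and $\rho(v)=|v|-\varepsilon$ on $Q$. Again (i) holds. For both $j$ we have

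$$
\rho(U)^2=(d(U,z_j)-\varepsilon)^2=(|g(U)|-\varepsilon)^2 .
$$

For $v=z_j$, the right side of (ii) minus the left side is therefore $2\varepsilon(\mu_j-\varepsilon)>0$. For $v\in Q$, it is

$$
2\big(\varepsilon|v|+\varepsilon\,\mathbb E|g(U)|-\varepsilon^2-\langle\mathbb Eg(U),v\rangle\big)\ge2(\varepsilon-m)(|v|-\varepsilon)\ge0. \qquad\blacksquare
$$
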